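\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\FPM}{\textup{\texttt{(FPM)}}}
\newcommand{\fpm}{\textup{\texttt{(fpm)}}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A minimum principle for Markovian random maps]{Finitude of physical
measures for Markovian random maps via a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

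\subjclass[2020]{Primary 37A30, 37C40, 37H05; Secondary 37C30, 60J05}
\keywords{Markovian random maps, physical measures, harmonic functions, strong
Feller property, mostly contracting random maps}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Barrientos,
Malicet, Nakamura, Nakano and Toyokawa on the finitude of physical measures for
random maps. For Markov noise, the strong Feller case and the mostly contracting
case follow from one criterion: it suffices that the probability of an invariant
event depend continuously on the starting point. The accompanying compactness and
quasi-compactness statements are also proved directly. We use no
i.i.d.\ representation, no theory of constrictive operators and no earlier result
on Bernoulli random maps. For Bernoulli noise, we prove that finitude for a random
map is equivalent to finitude for its skew-product, without assuming
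nonsingularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measurable space and $X$ a Polish space. A \emph{random map} is a
measurable map $f:T\times X\to X$. Put $f_t=f(t,\cdot)$, and let $\sigma$ be the
shift on $\Omega=T^{\mathbb N}$. The compositions $f^0_\omega=\mathrm{id}$ and
$f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$ appear when one iterates
the skew-product
\[
F:\Omega\times X\to\Omega\times X,\qquad F(\omega,x)=(\sigma\omega,f_{\omega_0}(x)).
\]

Barrientos, Malicet, Nakamura, Nakano and Toyokawa~\cite{BMNNT} found two
conditions under which finitely many measures describe the statistics of almost all
orbits of $F$ when $\omega$ is a Markov chain. They code the chain by independent
variables, apply the theories of~\cite{BNNT} and~\cite{BM24} to the coded system,
and carry the conclusions back through the coding. Here we prove their three main
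theorems, \cite[Theorems~A, B and~E]{BMNNT}, by working with $F$ itself. Beyond
basic measure theory and functional analysis, we use only Birkhoff's ergodic
theorem and the Krylov--Bogolyubov argument. We begin with the definitions needed
to state the results.

\subsection{Markov measures}
Let $Q(t,A)$ be a transition probability on $T$ with a stationary probability $p$.
The \emph{Markov measure} $\PP$ is the law on $\Omega$ of the $Q$-chain whose term
$\omega_0$ has law $p$. The choice $Q(t,\cdot)\equiv p$ gives the \emph{Bernoulli
measure} $p^{\mathbb N}$. On $\hat X=T\times X$ we consider the transition
probability $\hat P$ that acts on bounded measurable functions by
\[
\hat P\varphi(t,x)=\int\varphi(s,f_s(x))\,Q(t,ds).
\]
Its action on measures is written $\eta\mapsto\eta\hat P$.

\begin{defi}
A \emph{$\PP$-Markovian measure} is an $F$-invariant probability of the form
$d\bar\mu(\omega,x)=d\mu_{\omega_0}(x)\,d\PP(\omega)$, where $(\mu_t)_{t\in T}$ is
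a measurable family of probabilities on $X$.
\end{defi}

\subsection{Finitude of physical measures}
Fix a Borel probability $m$ on $X$ and set $\bar m=\PP\times m$. For a bounded
measurable function $\varphi$ and a probability $\bar\mu$ on $\Omega\times X$, let
\[
A_n\varphi=\frac1n\sum_{j=0}^{n-1}\varphi\circ F^j
\qquad\text{and}\qquad
B(\bar\mu,\varphi)=\Big\{\lim_{n\to\infty}A_n\varphi=\int\varphi\,d\bar\mu\Big\}.
\]
When $T$ is Polish, the \emph{basin} $B(\bar\mu)$ is the intersection of the sets
$B(\bar\mu,\varphi)$ over all bounded continuous $\varphi$. Distinct measures have
disjoint basins.

\begin{defi}[\cite{BMNNT}]
The map $F$ satisfies \FPM{} with respect to $\bar m$ if there are ergodic
$\PP$-Markovian measures $\bar\mu_1,\dots,\bar\mu_r\ll\bar m$ such that
\[
\bar m\big(B(\bar\mu_1,\varphi)\cup\dots\cup B(\bar\mu_r,\varphi)\big)=1
\quad\text{for every bounded measurable }\varphi.
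\]
It satisfies \fpm{} with respect to $\bar m$ if there are ergodic $\PP$-Markovian
measures $\bar\mu_1,\dots,\bar\mu_r$ such that
\[
\bar m(B(\bar\mu_i))>0\ \text{ for all }i
\qquad\text{and}\qquad
\bar m\big(B(\bar\mu_1)\cup\dots\cup B(\bar\mu_r)\big)=1.
\]
\end{defi}

For Bernoulli noise, an earlier notion from~\cite{BNNT} involves only observables
on $X$. In that setting, a probability $\mu$ on $X$ is an \emph{ergodic
$f$-stationary measure} if $\PP\times\mu$ is $F$-invariant and ergodic. One says
that \emph{$f$ satisfies} \FPM{} \emph{with respect to $m$} if there are ergodic
$f$-stationary measures $d\mu_i=h_i\,dm$, $i=1,\dots,r$, with the following two
properties. First, $h_ih_j=0$ $m$-almost everywhere for $i\neq j$. Second, for
every bounded measurable $\psi:X\to\mathbb R$, for $\PP$-a.e.\ $\omega$ and
$m$-a.e.\ $x$,
\begin{equation}\label{eq:FPM-f}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\psi(f^j_\omega(x))=\int\psi\,d\mu_i
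\quad\text{for some }i.
\end{equation}
By Fubini's theorem, this amounts to asking for~\eqref{eq:FPM-f} $\bar m$-almost
everywhere.

\begin{mainthm}\label{thm:A}
Let $(T,p)$ be any probability space, $\PP=p^{\mathbb N}$, and $f$ a random map of
a Polish probability space $(X,m)$. Property \FPM{} for $f$ with respect to $m$ is
equivalent to property \FPM{} for $F$ with respect to $\bar m$.
\end{mainthm}

This is~\cite[Theorem~A]{BMNNT}, except that $F$ is assumed there to be
$\bar m$-nonsingular. That hypothesis serves to define the Perron--Frobenius
operators through which the original proof passes, and we do not need it.

\subsection{\texorpdfstring{\FPM}{(FPM)} for strong Feller Markovian random maps}
A transition probability is \emph{Feller} if it preserves the bounded continuous
functions, and \emph{strong Feller} if it sends bounded Borel functions to
continuous ones. We call $f$ \emph{fibered $(p,m)$-nonsingular} if $(f_t)_*m\ll m$
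for $p$-a.e.\ $t$.

\begin{mainthm}[{\cite[Theorem~B]{BMNNT}}]\label{thm:B}
Let $T$ and $X$ be compact metric spaces. Suppose that $p$ is the only
$Q$-stationary probability, that $f$ is fibered $(p,m)$-nonsingular, and that
$\hat P^{n_0}$ is strong Feller for some $n_0\geq1$. Then $F$ satisfies \FPM{} with
respect to $\bar m$, and $\hat P^{2n_0}$ is a compact operator on
$L^\infty(p\times m)$.
\end{mainthm}

In~\cite{BMNNT}, property \FPM{} is deduced from compactness by way of mean
constrictivity and its characterizations in~\cite{BNNT}. We prove the two
conclusions independently. For the second one we include the classical argument on
products of strong Feller kernels; see~\cite[Chapter~1, \S5]{Rev} and~\cite{DHK}.
The finite ergodic decomposition of a quasi-compact kernel is also
classical~\cite[Chapter~6]{Rev}, but will not be used.

\subsection{\texorpdfstring{\fpm}{(fpm)} under negative Lyapunov exponents}
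Let $(X,d)$ be a compact metric space. For $g:X\to X$, let $Lg(x)$ be the infimum
of the Lipschitz constants $\Lip(g|_V)$ over the open balls $V$ centered at $x$.
The random map $f$ is \emph{$\PP$-mostly contracting} if
$\int\log^+\Lip(f_t)\,dp(t)<\infty$ and the exponents
\[
\lambda(\bar\mu)=\inf_{n\geq1}\frac1n\int\log Lf^n_\omega(x)\,d\bar\mu
\in[-\infty,\infty)
\]
of the $\PP$-Markovian measures have a negative supremum. A bounded operator is
\emph{quasi-compact} if one of its powers is at distance less than $1$ from a
compact operator. A finite set $T$ is given the discrete metric, and
$C^\alpha(\hat X)$ is the space of real $\alpha$-H\"older functions on $\hat X$.

\begin{mainthm}[{\cite[Theorem~E]{BMNNT}}]\label{thm:C}
Let $T$ be finite, $\PP$ an ergodic Markov measure, and $f$ a $\PP$-mostly
contracting random map of a compact metric space $X$. Then $F$ satisfies \fpm{}
with respect to $\PP\times m$ for every probability $m$ on $X$. Moreover, there is
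$\alpha_0>0$ such that $\hat P$ is quasi-compact on $C^\alpha(\hat X)$ whenever
$0<\alpha\leq\alpha_0$.
\end{mainthm}

\begin{rem}[Null states]\label{rem:null}
The hypotheses say nothing about $Q(t,\cdot)$ or $f_t$ when $p(\{t\})=0$, although
$\hat P$ depends on them. As in~\cite[\S5.1]{BMNNT}, where $Q$ is modified off the
support of $p$, the assertion about $\hat P$ is understood after these states have
been normalized.\footnote{Some normalization is necessary. Take $T=\{0,1\}$,
$Q(t,\cdot)=\delta_t$, $p=\delta_0$, $X=[0,1]$, $f_0(x)=x/2$ and
$f_1=\mathrm{id}$. Then $\hat P$ fixes every function that vanishes on
$\{0\}\times X$, so it is not quasi-compact.} All we need is that
\begin{equation}\label{eq:normal}
\text{$p$ is the only $Q$-stationary probability and every $f_t$ is Lipschitz.}
\end{equation}
Ergodicity makes $Q$ irreducible on the support $T_0$ of $p$, and integrability
makes $f_t$ Lipschitz for $t\in T_0$. So~\eqref{eq:normal} is automatic when
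$T_0=T$. Otherwise it holds once we delete the null states, or set $Q(t,\cdot)=p$
and $f_t=\mathrm{id}$ for them. Neither the hypotheses nor \fpm{} are affected,
since $F$ is unchanged on the forward invariant set $T_0^{\mathbb N}\times X$,
which carries every measure with first marginal $\PP$.
\end{rem}

The proof in~\cite{BMNNT} relies on the local contraction and quasi-compactness
theorems of~\cite{BM24}, and on an analysis of the continuity points of the coding.
We derive both conclusions from a single inequality, which we prove in full
(Lemma~\ref{lem:contraction}). The route to this inequality is a known one: the
semi-uniform subadditive argument of Schreiber~\cite{Sch} and
Sturman--Stark~\cite{SS}, adapted to Markov operators in~\cite{BM24}
and~\cite[\S3]{BM26}, followed by Le Page's use of small powers of the
distance~\cite{LP}.

\subsection{The minimum principle}
Theorems~\ref{thm:B} and~\ref{thm:C} have a common proof. The probability of an
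$F$-invariant event is a $\hat P$-harmonic function of the starting point. If these
functions are continuous, they attain their minima on minimal absorbing sets, where
they equal $0$ or $1$. This produces the ergodic measures and shows that their
basins cover almost everything, while Dini's theorem shows that they are finitely
many. Continuity is immediate in Theorem~\ref{thm:B}, and in Theorem~\ref{thm:C} it
holds because nearby orbits are asymptotic with high probability.

The relation between continuous harmonic functions and minimal sets is well known
for equicontinuous and quasi-compact Markov operators; see Jamison~\cite{Jam},
Raugi~\cite{Rau}, Herv\'e~\cite{Her} and Benoist--Quint~\cite[\S2]{BQ}. The closest
precedent is Malicet's study of locally contracting Bernoulli random
maps~\cite[\S4]{Mal}, where semicontinuity is used to pass from stationary measures
to all starting points; see also Matias~\cite{Mat} for Markov noise. Our
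contribution is to apply these ideas to the invariant events of $F$, in a form that
covers both theorems and leaves nothing to be transferred from an auxiliary system.

\subsection{Organization of the paper}
Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, which is independent of the
rest. Section~\ref{sec:criterion} contains the criterion for finitude. We apply it
to Theorem~\ref{thm:B} in Section~\ref{sec:B} and to Theorem~\ref{thm:C} in
Section~\ref{sec:C}. Throughout, a set $G\subset\Omega\times X$ is \emph{invariant}
if it is measurable and $F^{-1}G=G$.

\section{Bernoulli random maps: Proof of Theorem~\ref{thm:A}}\label{sec:A}

Suppose that $f$ satisfies \FPM{} with measures $\mu_1,\dots,\mu_r$. The measures
$\bar\mu_i=\PP\times\mu_i$ are ergodic, $\PP$-Markovian and absolutely continuous
with respect to $\bar m$. Given a bounded measurable $\varphi$ on $\Omega\times X$,
put
\[
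G=\bigcup_{i=1}^rB(\bar\mu_i,\varphi)
\qquad\text{and}\qquad
u(x)=\PP(\{\omega:(\omega,x)\in G\}).
\]
By Birkhoff's theorem, $\int u\,d\mu_i=\bar\mu_i(G)=1$ for all $i$. Under $\bar m$,
the sequence $\sigma^j\omega$ has law $\PP$ and is independent of $f^j_\omega(x)$.
As $G$ is invariant, it follows that
\[
\bar m(G)=\frac1n\sum_{j=0}^{n-1}\bar m(F^{-j}G)
=\int\frac1n\sum_{j=0}^{n-1}u(f^j_\omega(x))\,d\bar m .
\]
By~\eqref{eq:FPM-f} with $\psi=u$, the integrand tends to $1$ almost everywhere.
Bounded convergence gives $\bar m(G)=1$, so $F$ satisfies \FPM.

Conversely, suppose that $F$ satisfies \FPM{} with measures
$d\bar\mu_i=d\mu_{i,\omega_0}\,d\PP$, which we may take distinct. Since $\omega_0$
and $\sigma\omega$ are independent,
\[
\bar\mu_i=F_*\bar\mu_i=\PP\times\mu_i,
\qquad\text{where }\ \mu_i=\int(f_t)_*\mu_{i,t}\,dp(t).
\]
Thus $\mu_i$ is an ergodic $f$-stationary measure, and $\bar\mu_i\ll\bar m$ gives
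$d\mu_i=h_i\,dm$ for some density $h_i$. The $\bar\mu_i$ are distinct and ergodic,
hence mutually singular, so $h_ih_j=0$ almost everywhere for $i\neq j$. Finally,
\eqref{eq:FPM-f} is the case $\varphi(\omega,x)=\psi(x)$ of \FPM{} for $F$. \qed

\section{A finitude criterion for Markovian random maps}\label{sec:criterion}

From now on, $T$ and $X$ are compact metric spaces and $p$ is the only
$Q$-stationary probability. In this section $f$ is merely measurable. We recall the
Krylov--Bogolyubov argument: if $R$ is a Feller transition probability on $\hat X$
and $(z_n)$ is any sequence in $\hat X$, then the measures
$\frac1n\sum_{j<n}R^j(z_n,\cdot)$ have weak$^*$ limit points, all of which are
$R$-stationary.

Let $\PP_t$ be the law of the $Q$-chain whose term $\omega_0$ has law $Q(t,\cdot)$,
so that $\PP=\int\PP_t\,dp(t)$. For $z=(t,x)\in\hat X$ and a probability $\eta$ on
$\hat X$, define probabilities on $\Omega\times X$ by
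\[
\bP_z=\PP_t\times\delta_x\qquad\text{and}\qquad\bP_\eta=\int\bP_z\,d\eta(z).
\]
In particular $\bP_{p\times m}=\bar m$. For $n\geq1$, the point
$Z_n=(\omega_{n-1},f^n_\omega(x))$ has law $\hat P^n(z,\cdot)$ under $\bP_z$, and
the conditional law of $\sigma^n\omega$ given $\omega_0,\dots,\omega_{n-1}$ is
$\PP_{\omega_{n-1}}$. Hence, for every Borel set $G$,
\begin{equation}\label{eq:markov}
\bP_z(F^{-n}G\mid\omega_0,\dots,\omega_{n-1})=\bP_{Z_n}(G),
\end{equation}
and integration gives
\begin{equation}\label{eq:push}
F^n_*\bP_\eta=\bP_{\eta\hat P^n}.
\end{equation}

Of the correspondence between stationary and Markovian measures~\cite{Cra,Mat}, we
need only the following elementary part.

\begin{lem}\label{lem:markovian}
If $\eta\hat P=\eta$, then $\bP_\eta$ is a $\PP$-Markovian measure.
\end{lem}

\begin{proof}
Invariance follows from~\eqref{eq:push}. The marginal of $\eta$ on $T$ is
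$Q$-stationary, so it is $p$. Thus $\omega_0$ has law $p$ under $\bP_\eta$, and the
law of $(\omega_0,x)$ disintegrates as $d\mu_t(x)\,dp(t)$. The measures $\bP_\eta$
and $d\mu_{\omega_0}(x)\,d\PP(\omega)$ give the same law to $(\omega_0,x)$. Under
both, the conditional law of $\sigma\omega$ given $(\omega_0,x)$ is
$\PP_{\omega_0}$. Hence they coincide.
\end{proof}

Let $\I_0$ be the $\sigma$-algebra generated by the functions
$\varphi^*=\limsup_nA_n\varphi$ with $\varphi\in C(\Omega\times X)$. Its members
are invariant. It contains every basin, because $B(\bar\mu)$ is the intersection of
the sets $\{\varphi^*=\int\varphi\,d\bar\mu\}$ over a countable dense family of
functions $\varphi$ that is closed under change of sign.

\begin{prop}\label{prop:criterion}
Suppose that $\hat P^k$ is Feller for some $k\geq1$. Let $\I\supset\I_0$ be a
$\sigma$-algebra of invariant sets such that $u_G(z)=\bP_z(G)$ is continuous on
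$\hat X$ for every $G\in\I$. Then there are distinct ergodic $\PP$-Markovian
measures $\bar\mu_1,\dots,\bar\mu_s$ such that
\begin{equation}\label{eq:min}
\min_{z\in\hat X}\bP_z(G)=\min_{1\leq i\leq s}\bar\mu_i(G)
\qquad\text{for every }G\in\I.
\end{equation}
For every probability $m$ on $X$, the map $F$ satisfies \fpm{} with respect to
$\bar m$, the measures being those $\bar\mu_i$ with $\bar m(B(\bar\mu_i))>0$.
\end{prop}

\begin{proof}
Call $K\subset\hat X$ \emph{absorbing} if it is nonempty and compact, and contains
the topological support of $\hat P(z,\cdot)$ for each $z\in K$. By Zorn's lemma,
every absorbing set contains a minimal one. For $G\in\I$, invariance
and~\eqref{eq:push} give $u_G=\hat Pu_G$. Since $u_G$ is continuous, we obtain the
minimum principle:
\begin{equation}\label{eq:principle}
\text{if $K$ is absorbing, then so is }\{z\in K:u_G(z)=\min\nolimits_Ku_G\}.
\end{equation}

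\emph{Step 1: a zero--one law.} Let $K$ be a minimal absorbing set and $G\in\I$.
By~\eqref{eq:principle}, $u_G$ equals a constant $c$ on $K$. Fix $z\in K$. Then
$Z_n\in K$ almost surely for $\bP_z$, so~\eqref{eq:markov} gives
$\bP_z(G\cap C)=c\,\bP_z(C)$ for each event $C$ that depends on finitely many
$\omega_i$. These events form an algebra generating the Borel sets modulo $\bP_z$.
The identity therefore holds for $C=G$, and so $c=c^2$.

\emph{Step 2: the measures.} The Krylov--Bogolyubov argument, started in $K$, gives
a $\hat P^k$-stationary probability $\eta_0$ on $K$. Then
$\eta=\frac1k\sum_{j<k}\eta_0\hat P^j$ is $\hat P$-stationary and carried by $K$.
By Lemma~\ref{lem:markovian} the measure $\bar\mu_K=\bP_\eta$ is $\PP$-Markovian,
and by Step~1,
\begin{equation}\label{eq:01}
u_G(z)=\bar\mu_K(G)\in\{0,1\}\qquad\text{for all }z\in K\text{ and }G\in\I.
\end{equation}
In particular, the Birkhoff limit $\varphi^*$ of every continuous $\varphi$ is
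$\bar\mu_K$-almost everywhere constant. Continuous functions are dense in
$L^1(\bar\mu_K)$, so $\bar\mu_K$ is ergodic, and $\bar\mu_K(B(\bar\mu_K))=1$. We
fix one such measure for each minimal absorbing set $K$.

\emph{Step 3: finitude.} Suppose that $\bar\mu_{K_1},\bar\mu_{K_2},\dots$ are all
distinct. Their basins are disjoint, so the sets
$G_n=\bigcup_{j\geq n}B(\bar\mu_{K_j})\in\I$ decrease to the empty set. The
continuous functions $u_{G_n}$ then decrease to $0$, and the convergence is uniform
by Dini's theorem. But $u_{G_n}=1$ on $K_n$ by~\eqref{eq:01}. Hence the measures
$\bar\mu_K$ form a finite set $\{\bar\mu_1,\dots,\bar\mu_s\}$.

\emph{Step 4: conclusion.} By~\eqref{eq:principle} with $K=\hat X$, each $u_G$
attains its global minimum on some minimal absorbing set. Together
with~\eqref{eq:01}, this proves~\eqref{eq:min}. For $G=\bigcup_iB(\bar\mu_i)$ we
get $u_G\equiv1$, and so $\bar m(G)=\int u_G\,d(p\times m)=1$. Discarding the
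measures whose basin is $\bar m$-null gives \fpm.
\end{proof}

\section{Strong Feller random maps: Proof of Theorem~\ref{thm:B}}\label{sec:B}

Write $\hat m=p\times m$ and $R=\hat P^{n_0}$. If $\hat m(E)=0$, then
$E_t=\{x:(t,x)\in E\}$ is $m$-null for $p$-a.e.\ $t$. By stationarity of $p$ and
fibered nonsingularity, $(\hat m\hat P)(E)=\int m(f_t^{-1}E_t)\,dp(t)=0$. By
induction and~\eqref{eq:push},
\begin{equation}\label{eq:nonsingular}
\hat m\hat P^n\ll\hat m\qquad\text{and}\qquad F^n_*\bar m\ll\bar m
\qquad\text{for all }n\geq0.
\end{equation}
In particular, $\hat P$ is well defined on $L^\infty(\hat m)$.

\subsection{Finitude}
Let $\I$ consist of all invariant sets. For $G\in\I$, the function $u_G=Ru_G$ is
continuous, because $R$ is strong Feller. Thus Proposition~\ref{prop:criterion}
applies. Number its measures $\bar\mu_1,\dots,\bar\mu_s$ so that
$\bar m(B(\bar\mu_i))>0$ exactly when $i\leq r$.

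Let $\varphi$ be bounded and measurable. By Birkhoff's theorem, the invariant set
\[
G=\bigcup_{i=1}^s\big(B(\bar\mu_i)\cap B(\bar\mu_i,\varphi)\big)
\]
has full measure for every $\bar\mu_i$. So $\bar m(G)=1$ by~\eqref{eq:min}. As the
basins are disjoint, $B(\bar\mu_i)\subset B(\bar\mu_i,\varphi)$ up to an
$\bar m$-null set. Hence the sets $B(\bar\mu_i,\varphi)$ with $i\leq r$ have
positive $\bar m$-measure, and their union has full $\bar m$-measure.

It remains to check that $\bar\mu_i\ll\bar m$ for $i\leq r$. Let $\bar m(E)=0$.
By~\eqref{eq:nonsingular}, the orbit of $\bar m$-almost every point avoids $E$.
Some such point lies in $B(\bar\mu_i,1_E)$, and evaluating the averages there gives
$\bar\mu_i(E)=0$. This proves \FPM.

\subsection{Compactness}
Let $S$ be the topological support of $\hat m$. If $\hat m(E)=0$, the continuous
function $R1_E$ vanishes almost everywhere by~\eqref{eq:nonsingular}, hence on all
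of $S$. So for every $z\in S$ we have $R(z,\cdot)\ll\hat m$, and in particular
$R(z,S)=1$.

Let $(\varphi_n)$ be Borel functions bounded by $1$. Since $L^1(\hat m)$ is
separable, we may pass to a subsequence that converges weak$^*$ in
$L^\infty(\hat m)$ to a Borel function $\varphi$ bounded by $1$. Then
$R\varphi_n\to R\varphi$ at every point of $S$, so the bounded functions
$g_n=\sup_{j\geq n}|R\varphi_j-R\varphi|$ decrease to $0$ on $S$. By bounded
convergence, the continuous functions $Rg_n$ also decrease to $0$ on $S$, and they
do so uniformly by Dini's theorem. As $|R^2\varphi_n-R^2\varphi|\leq Rg_n$, the
operator $R^2=\hat P^{2n_0}$ is compact on $L^\infty(\hat m)$. \qed

\section{Mostly contracting random maps: Proof of Theorem~\ref{thm:C}}\label{sec:C}

Let $f$ be as in Theorem~\ref{thm:C}. By Remark~\ref{rem:null} we
assume~\eqref{eq:normal}. Choose $b\geq0$ with $\Lip(f_t)\leq e^b$ for all $t$.
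Since $T$ is finite, $\hat P$ is Feller, and the $\PP_t$-integral of a function of
$\omega_0,\dots,\omega_{n-1}$ is a finite sum over words of positive probability.

\begin{lem}\label{lem:contraction}
There are $N\geq1$, $\delta>0$ and $\alpha_0\in(0,1]$ such that, for each
$\alpha\in(0,\alpha_0]$, some $q\in(0,1)$ satisfies
\begin{equation}\label{eq:contraction}
\int d(f^N_\omega(x),f^N_\omega(y))^\alpha\,d\PP_t\leq q\,d(x,y)^\alpha
\qquad\text{whenever }t\in T\text{ and }d(x,y)<\delta.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell_n(\omega,x)=\log Lf^n_\omega(x)\in[-\infty,nb]$ and
$a_n(z)=\int\ell_n\,d\bP_z$. For Lipschitz maps $g$ and $h$, the definition of $L$
shows that $Lg$ is upper semicontinuous and $L(g\circ h)\leq(Lg\circ h)\,Lh$. Hence
$a_n$ is upper semicontinuous and $\ell_{n+k}\leq\ell_n+\ell_k\circ F^n$.

We claim that $a_N<0$ everywhere for some $N$. If not, choose for each $n$ a point
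$z_n$ with $a_n(z_n)\geq0$, and set
\[
\eta_{n,k}=\frac1{n-k+1}\sum_{j=0}^{n-k}\hat P^j(z_n,\cdot),\qquad 1\leq k\leq n.
\]
Along a subsequence, $\eta_{n,1}$ converges to a $\hat P$-stationary probability
$\eta$. For each fixed $k$, the measures $\eta_{n,k}$ differ from $\eta_{n,1}$ by
$O(k/n)$ in total variation, so they have the same limit.

Let $n\geq2k$. For a given residue class modulo $k$, the blocks $[j,j+k)$ with $j$
in that class and $0\leq j\leq n-k$ tile $[0,n)$, apart from two end pieces shorter
than $k$. Applying subadditivity to each of these $k$ tilings and adding the
results, we get
\[
k\,\ell_n\leq2k^2b+\sum_{j=0}^{n-k}\ell_k\circ F^j.
\]
Integrating against $\bP_{z_n}$ and using~\eqref{eq:push} gives
$\int a_k\,d\eta_{n,k}\geq-2k^2b/(n-k+1)$. As $a_k$ is upper semicontinuous and
bounded above, it follows that $\int\ell_k\,d\bP_\eta=\int a_k\,d\eta\geq0$ for
every $k$. Thus $\lambda(\bP_\eta)\geq0$. Since $\bP_\eta$ is $\PP$-Markovian by
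Lemma~\ref{lem:markovian}, this contradicts the hypothesis, and the claim is
proved.

Since $a_N(t,x)<0$ is a finite sum, a small open ball $V$ centered at $x$ satisfies
$\int\log\Lip(f^N_\omega|_V)\,d\PP_t<0$. For each $t$, cover $X$ by finitely many
such balls, and let $\delta$ be a Lebesgue number common to these covers. For every
$v\geq0$ we have $(v^\alpha-1)/\alpha\to\log v$ as $\alpha\downarrow0$. Hence there
is $\alpha_0\in(0,1]$ such that
\[
\int\Lip(f^N_\omega|_V)^\alpha\,d\PP_t<1
\]
for all $\alpha\in(0,\alpha_0]$ and each of the finitely many chosen pairs $(t,V)$.
Any $q\in(0,1)$ that bounds these integrals satisfies~\eqref{eq:contraction}.
\end{proof}

For the rest of the proof, fix $\alpha\in(0,\alpha_0]$ and a corresponding $q$.

\subsection{Finitude}
We apply Proposition~\ref{prop:criterion} with $\I=\I_0$. Fix $t\in T$ and
$x,y\in X$. Put $D_j=d(f^{jN}_\omega(x),f^{jN}_\omega(y))$, and let
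$\tau\leq\infty$ be the first $j\geq0$ with $D_j\geq\delta$. The event $\{\tau>j\}$
depends only on $\omega_0,\dots,\omega_{jN-1}$. Conditioning on these coordinates
and using~\eqref{eq:contraction}, we obtain
\[
\int_{\{\tau\geq j+1\}}D_{j+1}^\alpha\,d\PP_t
\leq q\int_{\{\tau\geq j\}}D_j^\alpha\,d\PP_t .
\]
So $W=\sum_{j\geq0}D_j^\alpha1_{\{\tau\geq j\}}$ has integral at most
$d(x,y)^\alpha/(1-q)$. If $W<\delta^\alpha$, then $\tau=\infty$ and $D_j\to0$,
whence $d(f^n_\omega(x),f^n_\omega(y))\leq e^{Nb}D_{\lfloor n/N\rfloor}\to0$. For
such $\omega$, uniform continuity gives $\varphi^*(\omega,x)=\varphi^*(\omega,y)$
for all $\varphi\in C(\Omega\times X)$, so no member of $\I_0$ separates
$(\omega,x)$ from $(\omega,y)$. By Markov's inequality, every $G\in\I_0$ therefore
satisfies
\[
|u_G(t,x)-u_G(t,y)|\leq\PP_t(W\geq\delta^\alpha)
\leq\frac{d(x,y)^\alpha}{(1-q)\,\delta^\alpha}.
\]
Thus $u_G$ is continuous, and Proposition~\ref{prop:criterion} gives \fpm{} for
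every $m$.

\subsection{Quasi-compactness}
This step is a special case of the principle of Ionescu Tulcea--Marinescu~\cite{ITM}
and Hennion~\cite{Hen}, which we verify by hand. Put $c=2\delta^{-\alpha}$ and
\[
[\varphi]=\sup_{t\in T,\ x\neq y}\frac{|\varphi(t,x)-\varphi(t,y)|}{d(x,y)^\alpha},
\qquad
\|\varphi\|=\max\{[\varphi],\,c\|\varphi\|_\infty\}.
\]
This norm is equivalent to the usual one on $C^\alpha(\hat X)$, and $\hat P$ is
bounded because $[\hat P\varphi]\leq e^{\alpha b}[\varphi]$. The change of norm is
harmless: if $\|\hat P^n-U\|<1$ with $U$ compact, then $(\hat P^n-U)^j$ tends to
$0$ and differs from $\hat P^{nj}$ by a compact operator.

Let $R=\hat P^N$, so that
$R\varphi(t,x)=\int\varphi(\omega_{N-1},f^N_\omega(x))\,d\PP_t$.
Using~\eqref{eq:contraction} when $d(x,y)<\delta$, and
$\|R\varphi\|_\infty\leq\|\varphi\|_\infty$ otherwise, we find
$[R\varphi]\leq\max\{q[\varphi],c\|\varphi\|_\infty\}$. By induction,
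\begin{equation}\label{eq:DF}
\|R^k\varphi\|\leq\max\{q^k\|\varphi\|,\,c\|\varphi\|_\infty\}
\qquad\text{for all }k\geq1.
\end{equation}
Choose $\varepsilon>0$ with $c\,\varepsilon^\alpha\leq1/2$, and cover $X$ by
finitely many open balls of radius $\varepsilon$, with centers $x_i$. Dividing the
functions $(\varepsilon-d(\cdot,x_i))^+$ by their sum gives a Lipschitz partition
of unity $(\chi_i)$. The operator $\Pi\varphi(t,x)=\sum_i\chi_i(x)\varphi(t,x_i)$
is bounded, has finite rank, and satisfies
$\|\varphi-\Pi\varphi\|_\infty\leq\varepsilon^\alpha\|\varphi\|$.
Applying~\eqref{eq:DF} to $\varphi-\Pi\varphi$ yields
\[
\|R^k-R^k\Pi\|\leq\max\{q^k\|\mathrm{id}-\Pi\|,\,1/2\},
\]
which is less than $1$ for large $k$. Since $R^k\Pi$ has finite rank, $\hat P$ is
quasi-compact. \qed

\end{document}
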